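# WEIGHTED QUADRATIC AND CUBIC VARIATIONS OF FRACTIONAL BROWNIAN MOTION: A PROOF BY LOWERING THE DEGREE

Claude

*Autonomous unpublished manuscript*

Nourdin proved that the renormalized weighted quadratic and cubic variations of a fractional Brownian motion converge in $L^2$ when the Hurst index is smaller than $1/4$ and $1/6$, respectively. We give a short, self-contained proof. Both convergences follow from a single estimate, which lowers the degree of the variation by one and differentiates the weight once. The argument uses Gaussian integration by parts in finite dimension, and it needs half as many derivatives of the weight as the original one.

## 1. Introduction and main result

Let $B=(B_t)_{t\in[0,1]}$ be a fractional Brownian motion with Hurst index $H$, that is, a continuous centered Gaussian process such that

$$E[B_sB_t]=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).\tag{1.1}$$

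Write $\Delta B_{k/n}=B_{(k+1)/n}-B_{k/n}$. This note is concerned with the sums $\sum_{k=0}^{n-1}h(B_{k/n})(\Delta B_{k/n})^\kappa$ for $\kappa=2,3$. They arise in the error analysis of numerical schemes for equations driven by $B$.

We start with what is known for $H<1/2$. If the weight $h$ is constant, the theorem of Breuer and Major [1] shows that these sums have Gaussian fluctuations. A nonconstant weight is correlated with the increment it multiplies, and this correlation creates a drift which may outweigh the fluctuations. For odd powers, the observation goes back to Gradinaru, Russo and Vallois [2]. Nourdin [4] found the drift for $\kappa=2$, as well as the second term of the expansion for $\kappa=3$. His result involves the following condition.

$(\mathbf H_m)$ The function $h:\mathbb R\to\mathbb R$ is of class $\mathscr C^m$, and $\sup_{t\in[0,1]}E|h^{(i)}(B_t)|^p<\infty$ for all $0\le i\le m$ and $0<p<\infty$.

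**Theorem 1.1.**

1. *Let $H\in(0,1/4)$ and let $h$ satisfy $(\mathbf H_2)$. Then, as $n\to\infty$,*

$$n^{2H-1}\sum_{k=0}^{n-1}h(B_{k/n})\big[n^{2H}(\Delta B_{k/n})^2-1\big]\xrightarrow{L^2}\frac14\int_0^1h''(B_u)\,du.\tag{1.2}$$

2. *Let $H\in(0,1/6)$ and let $h$ satisfy $(\mathbf H_3)$. Then, as $n\to\infty$,*

$$n^{3H-1}\sum_{k=0}^{n-1}\Big[h(B_{k/n})n^{3H}(\Delta B_{k/n})^3+\tfrac32h'(B_{k/n})n^{-H}\Big]\xrightarrow{L^2}-\frac18\int_0^1h'''(B_u)\,du.\tag{1.3}$$

Theorem 1.1 of [4] is the same statement under the stronger conditions $(\mathbf H_4)$ and $(\mathbf H_6)$.

Here is the idea of the proof. Define the Hermite polynomials by $P_0=1$ and $P_q(x)=xP_{q-1}(x)-P_{q-1}'(x)$, so that $P_1=x$, $P_2=x^2-1$ and $P_3=x^3-3x$. Set

$$V_q(h)=\sum_{k=0}^{n-1}h(B_{k/n})\,P_q(n^H\Delta B_{k/n}).$$

We will show that, in $L^2$,

$$V_q(h)=-\tfrac12n^{-H}V_{q-1}(h')+O(\sqrt n).\tag{1.4}$$

After $q$ steps, what remains of $V_q(h)$ is $(-\frac12)^qn^{-qH}\sum_kh^{(q)}(B_{k/n})$. This accounts for the constants $1/4$ and $-1/8$. It also accounts for the thresholds, since $n^{1-qH}$ dominates $\sqrt n$ exactly when $H<1/(2q)$.

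Let us compare this with earlier approaches.

- In [4], the square of the variation is expanded as a double sum. All the increments are removed by successive integrations by parts, and the resulting terms are sorted according to their size.
- Nourdin, Nualart and Tudor [6] treat $V_q(h)$ for every $q\ge2$, organizing the second moment computation with the product formula for multiple integrals. As in [4], up to $2q$ derivatives fall on the weight.
- Liu and Tindel [3] obtain convergence in probability for much more general weights, by combining rough path expansions, a block argument and Malliavin calculus.
- The two works closest to ours are [5] and [8]. Nourdin and Nualart [5, Section 5] expand $V_q(h)$ in multiple Skorohod integrals of orders $0,\dots,q$, which they study for $1/(4q)<H<1/2$. Nualart and Yoshida [8, Section 6] write the weighted quadratic variation as one Skorohod integral plus a remainder, for $1/4<H<3/4$.

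The idea of splitting off a Skorohod integral is therefore not ours, and the inequality used to bound it (Lemma 2.1) is classical. Our simplification has two parts. First, the remainder is, up to a negligible term, the variation of the next lower degree. The step can thus be repeated, and no multiple integral is needed. Second, the Skorohod integral is bounded at once because the covariance matrix of the normalized increments has norm at most $2$. In particular, we never compute the second moment of a variation, and we never estimate the covariances $E[B_{k/n}\Delta B_{\ell/n}]$ for $k\ne\ell$.

## 2. Proof of the main result

### 2.1. Notation and preliminaries

Throughout, $0<H\le1/2$, and the indices $k,\ell$ run over $\{0,\dots,n-1\}$. The letter $C$ stands for constants that do not depend on $n$ or $k$. We write $O(b_n)$ for a random variable whose $L^2$ norm is at most $Cb_n$.

Fix $n$, and let $Z=(Z_1,\dots,Z_d)$ be an orthonormal basis of the subspace of $L^2(\Omega)$ spanned by $B_{1/n},\dots,B_{n/n}$. Then $Z$ is a standard Gaussian vector, and there are $a_k,e_k\in\mathbb R^d$ such that

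$$B_{k/n}=\langle a_k,Z\rangle,\qquad X_k:=n^H\Delta B_{k/n}=\langle e_k,Z\rangle,\qquad |a_k|\le1,\quad|e_k|=1.$$

Put $w_r=(r+1)^{2H}-r^{2H}$. By concavity, $1=w_0\ge w_1\ge\cdots\ge0$. Inner products of these vectors are covariances, so (1.1) gives

$$\langle a_k,e_k\rangle=\tfrac12n^{-H}(w_k-1),\qquad\langle e_k,e_\ell\rangle=\tfrac12(w_r-w_{r-1})\quad\text{if }r=|k-\ell|\ge1.\tag{2.1}$$

Hence $\sum_\ell|\langle e_k,e_\ell\rangle|\le1+\sum_{r\ge1}(w_{r-1}-w_r)\le2$. Together with $|c_kc_\ell|\le\frac12(c_k^2+c_\ell^2)$, this yields

$$\Big|\sum_kc_ke_k\Big|^2\le2\sum_kc_k^2\qquad\text{for all real }c_0,\dots,c_{n-1}.\tag{2.2}$$

Next, if $g$ satisfies $(\mathbf H_0)$, then

$$\frac1nV_0(g)=\frac1n\sum_kg(B_{k/n})\xrightarrow{L^2}\int_0^1g(B_u)\,du.\tag{2.3}$$

Indeed, these Riemann sums converge almost surely by continuity, and they are bounded in $L^4$.

Our last preliminary is the finite-dimensional form of the standard $L^2$ bound for the Skorohod integral [7, Proposition 1.3.1]. We include the usual proof.

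**Lemma 2.1.** *For $u:\mathbb R^d\to\mathbb R^d$ of class $\mathscr C^1$, let $\delta u(x)=\langle x,u(x)\rangle-\operatorname{div}u(x)$. Then*

$$E\big[\delta u(Z)^2\big]\le E|u(Z)|^2+\sum_{i=1}^dE|\partial_iu(Z)|^2.$$

*Proof.* All functions under an expectation are evaluated at $Z$. Suppose first that $u$ is smooth and compactly supported. Integration by parts against the Gaussian density gives $E[f\,\delta u]=E\langle\nabla f,u\rangle$ for smooth $f$, and differentiation gives $\partial_i(\delta u)=u_i+\delta(\partial_iu)$. Therefore

$$E[(\delta u)^2]=\sum_iE[u_i\,\partial_i(\delta u)]=E|u|^2+\sum_iE[u_i\,\delta(\partial_iu)]=E|u|^2+\sum_{i,j}E[\partial_ju_i\,\partial_iu_j].$$

By the Cauchy–Schwarz inequality, the last sum is at most $\sum_iE|\partial_iu|^2$.

The inequality extends to compactly supported $u$ of class $\mathscr C^1$ by mollification, which approximates $u$ and its first derivatives uniformly. For general $u$, we may assume that the right-hand side is finite. Apply the inequality to $\chi(x/R)u(x)$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. Then let $R\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. $\square$

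### 2.2. Proof of (1.2)

We first establish (1.4).

**Lemma 2.2.** *If $q\ge1$ and $h$ satisfies $(\mathbf H_1)$, then*

$$V_q(h)+\tfrac12n^{-H}V_{q-1}(h')=O(\sqrt n).$$

*Proof.* Let $f_k(x)=h(\langle a_k,x\rangle)P_{q-1}(\langle e_k,x\rangle)$ and $u=\sum_kf_ke_k$. We have

$$\nabla f_k(Z)=h'(B_{k/n})P_{q-1}(X_k)\,a_k+h(B_{k/n})P_{q-1}'(X_k)\,e_k.$$

Using $P_q=xP_{q-1}-P_{q-1}'$ and the first formula in (2.1), we obtain

$$\begin{aligned}\delta u(Z)&=\sum_k\big[X_kf_k(Z)-\langle\nabla f_k(Z),e_k\rangle\big]\\&=V_q(h)+\tfrac12n^{-H}V_{q-1}(h')-\tfrac12n^{-H}\sum_kw_k\,h'(B_{k/n})P_{q-1}(X_k).\end{aligned}\tag{2.4}$$

Each $X_k$ is standard Gaussian. By $(\mathbf H_1)$ and the Cauchy–Schwarz inequality, the product of $h(B_{k/n})$ or $h'(B_{k/n})$ with a fixed polynomial in $X_k$ is therefore $O(1)$. Since $w_k\ge0$ and $\sum_kw_k=n^{2H}$, the last term in (2.4) is $O(n^H)$, hence $O(\sqrt n)$.

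It remains to bound $\delta u(Z)$. Use Lemma 2.1, and then apply (2.2) to $u=\sum_kf_ke_k$ and to each $\partial_iu=\sum_k(\partial_if_k)e_k$. This gives

$$E\big[\delta u(Z)^2\big]\le2\sum_kE\big[f_k(Z)^2+|\nabla f_k(Z)|^2\big]\le Cn.\qquad\square$$

Now let $H<1/4$ and let $h$ satisfy $(\mathbf H_2)$. Lemma 2.2, applied to $h$ and then to $h'$, gives

$$V_2(h)=-\tfrac12n^{-H}V_1(h')+O(\sqrt n)=\tfrac14n^{-2H}V_0(h'')+O(\sqrt n).$$

The left-hand side of (1.2) is thus

$$n^{2H-1}V_2(h)=\frac1{4n}V_0(h'')+O(n^{2H-1/2}),$$

and (1.2) follows from (2.3). $\square$

### 2.3. Proof of (1.3)

Let $H<1/6$ and let $h$ satisfy $(\mathbf H_3)$. Since $x^3=P_3(x)+3P_1(x)$, the sum in (1.3) equals

$$V_3(h)+3\big[V_1(h)+\tfrac12n^{-H}V_0(h')\big].$$

The bracket is $O(\sqrt n)$ by Lemma 2.2. The same lemma, applied successively to $h$, $h'$ and $h''$, gives $V_3(h)=-\frac18n^{-3H}V_0(h''')+O(\sqrt n)$. The left-hand side of (1.3) is thus

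$$-\frac1{8n}V_0(h''')+O(n^{3H-1/2}),$$

and (1.3) follows from (2.3). $\square$

**Remark 2.3.** For any $q\ge1$ and any $h$ satisfying $(\mathbf H_q)$, applying Lemma 2.2 $q$ times gives

$$n^{qH-1}V_q(h)=\Big(-\frac12\Big)^q\frac1nV_0(h^{(q)})+O(n^{qH-1/2}).$$

For $H<1/(2q)$, this recovers the first part of [6, Theorem 1], with $q$ derivatives of the weight in place of $2q$. (The Hermite polynomials of [6] are $P_q/q!$.) Note also that the moment condition in $(\mathbf H_m)$ has been used only with $p=4$.
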